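\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ul}{\underline}
\newcommand{\wgt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dlog}{\mathop{\mathrm{dlog}}}
\newcommand{\zscl}{\text{\normalfont Z*-cl}}
\newcommand{\hscl}{\text{\normalfont h*-cl}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\PHC}{\mathsf{PHC}}
\newcommand{\EHC}{\mathsf{EHC}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\PPC}{\mathsf{PPC}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{openproblem}[theorem]{Open Problem}

\title{Covering Weight-Determined Sets of Uniform Grids\\by Affine Hyperplanes}
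\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Venkitesh (Electron.\ J.\ Combin., 2022) found the least number of hyperplanes that cover a symmetric set of the Boolean cube without covering the whole cube. It equals the least degree of a polynomial with the same property. For weight-determined sets (unions of layers) of larger uniform grids, the polynomial problem has been solved, while the hyperplane problem was left open. We show that its answer has two regimes.

If every side of the grid has at most \(k\) points, then the hyperplane and polynomial answers differ by \(O(k^3)\), whatever the dimension, and they are equal unless the answer is decided by the \(O(k^3)\) central layers. For \(k\le3\), the Boolean theorems extend without change to every grid except \([0,2]\) and \([0,2]^2\).

If instead the dimension \(n\) is fixed, then covering any \(t\) layers of any uniform grid, but not the whole grid, takes \(t-O_n(t/\log\log t)\) hyperplanes. So one hyperplane per layer is asymptotically optimal, although polynomials of degree \(t/2\) can suffice.
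\end{abstract}

\paragraph{Notations.} For integers \(a\le b\), we write \([a,b]=\{a,\ldots,b\}\) and \([n]=[1,n]\). We abbreviate \(\mb X=(X_1,\ldots,X_n)\) and \(\mb X^\alpha=\prod_vX_v^{\alpha_v}\). Logarithms are natural.

\section{Introduction and overview}\label{sec:intro}

Consider a \textsf{uniform grid} \(G=[0,m_1]\times\cdots\times[0,m_n]\subseteq\mb R^n\), with all \(m_v\ge1\). Put \(N=\sum_vm_v\) and \(k=1+\max_vm_v\). The \textsf{weight} of a point \(x\) is \(\wgt(x)=\sum_vx_v\), and the points of \(G\) having a given weight form a \textsf{layer}. For \(E\subseteq[0,N]\), the \textsf{weight-determined set} \(\ul E\) is the union of the layers with weights in \(E\). Let \(T_{N,i}=[0,i-1]\cup[N-i+1,N]\), with \(T_{N,0}=\emptyset\).

\subsection{The hyperplane and polynomial covering problems}

We use the terminology of Venkitesh~\cite{Ven22}. Let \(E\subsetneq[0,N]\). A family of affine hyperplanes that covers \(\ul E\) is
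\begin{itemize}
\item \textsf{nontrivial} if it misses some point of \(G\),
\item \textsf{proper} if it misses some point of each layer outside \(\ul E\),
\item \textsf{exact} if it misses every point of \(G\setminus\ul E\).
\end{itemize}
The least sizes of such families are \(\HC_G(E)\), \(\PHC_G(E)\) and \(\EHC_G(E)\). The least degrees of polynomials whose zero sets are nontrivial and proper covers are \(\PC_G(E)\) and \(\PPC_G(E)\). Multiplying equations gives \(\PC_G\le\HC_G\) and \(\PPC_G\le\PHC_G\). The \textsf{layer hyperplanes} \(\wgt(x)=j\), \(j\in E\), give \(\EHC_G(E)\le|E|\).

The \textsf{Z*-closure} \(\zscl_{G,d}(E)\) is the set of weights of those layers on which every polynomial of degree at most \(d\) that vanishes on \(\ul E\) must vanish. The \textsf{h*-closure} \(\hscl_{G,d}(E)\) is defined in the same way, using only products of at most \(d\) affine forms. It contains the Z*-closure.

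The polynomial problems are solved by the following theorem. It was obtained in~\cite{Ven22} for strictly unimodal grids, with the closure described as an iterate \(\overline L_{N,d}(E)\), and in the present form in~\cite{Ven}.

\begin{theorem}[\cite{Ven22,Ven}]\label{thm:poly}
Let \(\nu=\min\{N-\max_vm_v,\lfloor N/2\rfloor\}\). For \(E\subsetneq[0,N]\), put
\[
I_E=\{i\in[0,\nu]:E\cup T_{N,i}\ne[0,N]\}\quad\text{and}\quad f_E(i)=i+|E\setminus T_{N,i}|.
\]
\begin{enumerate}[(a)]
\item \(\zscl_{G,d}(E)=E\cup T_{N,i}\) for the least \(i\in I_E\) with \(f_E(i)\le d\). If there is no such \(i\), then \(\zscl_{G,d}(E)=[0,N]\).
\item \(\PC_G(E)=\min_{i\in I_E}f_E(i)\).
\item \(\PPC_G(E)=|E|-\max\{i\in[0,\nu]:T_{N,i}\subseteq E\}\).
\end{enumerate}
\end{theorem}

For the Boolean cube, it is proved in~\cite{Ven22} that the two closures coincide, that \(\HC_G=\PC_G\), and that \(\PHC_G=\PPC_G\). The same paper observes that this fails for \([0,2]^2\), and asks for the h*-closures and the hyperplane covering numbers of all other uniform grids. These are the problems we consider.

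\subsection{Grids with short sides}

Define
\[
\gamma=\gamma(G)=\begin{cases}
-1&\text{if }k\le3\text{ and }G\ne[0,2],\,[0,2]^2,\\
(k-2)(k-3)&\text{for the remaining grids of the form }[0,k-1]^n,\\
k^3/2&\text{otherwise}.
\end{cases}
\]
Call a weight \(j\) \textsf{outer} if \(|N-2j|>\gamma\). At most \(\gamma+1\) weights fail to be outer, however large \(n\) is. Our first main theorem extends the Boolean results of~\cite{Ven22} to all uniform grids.

\begin{theorem}\label{thm:short}
Let \(G\) be a uniform grid and \(E\subsetneq[0,N]\).
\begin{enumerate}[(a)]
\item If \(N-2d>\gamma\), or if \(\zscl_{G,d}(E)\) omits an outer weight, then \(\hscl_{G,d}(E)=\zscl_{G,d}(E)\).
\item If \(\min_{i\in I_E}f_E(i)\) is attained at an outer \(i\), then \(\HC_G(E)=\PC_G(E)\).
\item If \(E\) omits an outer weight, then \(\PHC_G(E)=\PPC_G(E)\).
\item In all cases, \(\HC_G(E)-\PC_G(E)\) and \(\PHC_G(E)-\PPC_G(E)\) are at most \(\lfloor\gamma/2\rfloor+1\).
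\end{enumerate}
In particular, if \(k\le3\) and \(G\ne[0,2],\,[0,2]^2\), then \(\hscl_{G,d}=\zscl_{G,d}\) for all \(d\), \(\HC_G=\PC_G\), and \(\PHC_G=\PPC_G\).
\end{theorem}

As a further application of our constructions, we cover the complement of a single layer optimally, even when the layer is central. The case \(j=0\) is the theorem of Alon and F\"uredi~\cite{AF}.

\begin{theorem}\label{thm:layer}
For every \(k\ge2\) there is \(n_0\) such that, for \(n\ge n_0\), \(G=[0,k-1]^n\) and every \(j\in[0,N]\),
\[
\HC_G([0,N]\setminus\{j\})=\max\{j,N-j\}.
\]
\end{theorem}

\subsection{Grids of fixed dimension}

Our second main theorem determines all three hyperplane covering numbers asymptotically in every fixed dimension. It makes no assumption on the sides of the grid or on the position of the layers.

\begin{theorem}\label{thm:fixed}
For every \(n\) there is a constant \(C_n\) such that, for every uniform grid \(G\subseteq\mb R^n\) and every \(E\subsetneq[0,N]\) with \(|E|\ge3\),
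\[
|E|-\frac{C_n|E|}{\log\log|E|}\le\HC_G(E)\le\PHC_G(E)\le\EHC_G(E)\le|E|.
\]
\end{theorem}

Thus \(\hscl_{G,d}(E)\) drops from \([0,N]\) to \(E\) at \(d=(1-o(1))|E|\). For \(i\le\nu\) we have
\[
\PC_G(T_{N,i})=i,\qquad\text{whereas}\qquad\HC_G(T_{N,i})=(2-o(1))i.
\]
So the polynomial lower bound can be off by a factor tending to \(2\). This is the worst possible, since \(f_E(i)\ge|E|/2\). The same example, in \([0,k-1]^n\) with \(n\) fixed but arbitrary, shows that \(\gamma\) cannot be replaced by \(O(k)\) in Theorem~\ref{thm:short}.

In the plane we have the exact answer. The case \(n=1\) is trivial, so this also completes the determination of \(\HC_G\) and \(\PHC_G\) for \(k\le3\).

\begin{proposition}\label{prop:plane}
Let \(n=2\) and \(E\subsetneq[0,N]\). Then \(\HC_G(E)\) and \(\PHC_G(E)\) both equal \(|E|-1\) if \(\{0,N\}\subseteq E\), and both equal \(|E|\) otherwise.
\end{proposition}

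We do not obtain an exact formula valid for all \(G\) and \(E\). Section~\ref{sec:open} describes what remains.

\subsection{Related work}

On the Boolean cube, Ghosh, Kayal and Nandi~\cite{GKN} constructed exact covers of \(\ul{T_{N,i}}\) by \(i\) hyperplanes, and their results include the case \(k=2\) of Theorem~\ref{thm:layer}. Ghosh, Kayal, Nandi and Venkitesh~\cite{GKNV} treated multiplicities and blockwise symmetric sets, again on the cube. For general weight-determined sets of larger grids, we know of no earlier bounds beyond Theorem~\ref{thm:poly} and the trivial upper bound.

Our Contraction Lemma generalizes the recursion behind the construction in~\cite{GKN}. Its second building block, the hyperplanes \(X_u=X_v\), is the familiar extremal example for the restricted sumset theorem of Dias da Silva and Hamidoune~\cite{DH}.

Theorem~\ref{thm:fixed} uses a Hall-type criterion for monomials in products of linear forms (Theorem~\ref{thm:hall}). This criterion is not ours. It is a form of Yu's weighted permanent conjecture, recently proved by Wu and Yang; see~\cite{WPC} and~\cite[Section 2]{EW}. We include a proof for completeness. The criterion charges one extra unit for each parallel class of hyperplanes, so for an arbitrary family it loses the same factor \(2\) as Theorem~\ref{thm:poly}. The work in Theorem~\ref{thm:fixed} lies in removing this loss, which we do by passing to a random sublattice.

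\paragraph{Organization of the paper.} Section~\ref{sec:prelims} collects the results that we quote. We prove Theorem~\ref{thm:short} in Section~\ref{sec:short}, Theorem~\ref{thm:fixed} and Proposition~\ref{prop:plane} in Section~\ref{sec:fixed}, and Theorem~\ref{thm:layer} in Section~\ref{sec:layer}.

\section{Preliminaries}\label{sec:prelims}

Families of hyperplanes may have repeated members, and auxiliary grids may have some \(m_v=0\). The \textsf{support} of a linear form or a hyperplane is the set of coordinates occurring in its equation. A \textsf{direction} is a parallel class of hyperplanes. For a family \(\mc H\) and \(S\subseteq[n]\), let \(h(S)\) be the number of members whose support is contained in \(S\), and let \(m(S)=\sum_{v\in S}m_v\). Finally, \(U_G(\mc H)\) denotes the set of weights of the points of \(G\) missed by \(\mc H\).

\begin{theorem}[Combinatorial Nullstellensatz~\cite{Alon}]\label{thm:CN}
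Suppose a real polynomial contains a monomial \(\mb X^\alpha\) of maximum degree with \(\alpha_v\le m_v\) for all \(v\). Then it does not vanish on all of \(G\).
\end{theorem}

\begin{theorem}[Large sieve, see~\cite{Mon}]\label{thm:sieve}
Let \(A\) be a subset of an interval of \(L\) integers, and let \(A(p,r)\) be the number of its elements congruent to \(r\) modulo \(p\). Then, for \(Q\ge1\),
\[
\sum_{\text{prime }p\le Q}p\sum_{r=0}^{p-1}\bigg(A(p,r)-\frac{|A|}p\bigg)^2\le(L+Q^2)|A|.
\]
\end{theorem}

The next result is needed only in the proof of Theorem~\ref{thm:hall}. Let \(\mc A\) be a nonempty finite set of hyperplanes in complex projective space, with complement \(M\). A \textsf{flat} is a nonempty intersection of members of \(\mc A\). Blowing up the flats in order of increasing dimension gives a smooth projective variety \(Y\supseteq M\). The boundary \(D=Y\setminus M\) is a simple normal crossing divisor, with one component \(D_W\) for each flat \(W\)~\cite{DP}.

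\begin{theorem}[{\cite{ESV}}, after Brieskorn and Deligne]\label{thm:ESV}
We have \(H^q(Y,\Omega_Y^r(\log D))=0\) for all \(q>0\) and all \(r\). The space \(H^0(Y,\Omega^r_Y(\log D))\) is spanned by the \(r\)-fold wedge products of the forms \(\dlog(\lambda/\lambda')\), where \(\lambda,\lambda'\) are equations of members of \(\mc A\).
\end{theorem}

\section{Finite-degree h*-closures in grids with short sides}\label{sec:short}

We construct covers by repeatedly merging several coordinates into one. There are two \textsf{moves} on the list \((m_1,\ldots,m_n)\).
\begin{itemize}
\item[(P)] Replace two entries \(a,b\ge1\) by the single entry \(a+b-2\). This costs \(1\).
\item[(V)] Replace \(r\) entries equal to \(a\), where \(1\le r\le a+1\), by the single entry \(r(a-r+1)\). This costs \(\binom r2\).
\end{itemize}
Call \(i\) \textsf{attainable} for \(G\) if it is the total cost of a (possibly empty) sequence of moves.

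\subsection{Two main lemmas}

\begin{lemma}[Contraction Lemma]\label{lem:contract}
Suppose moves of total cost \(c\) turn the list of \(G\) into the list of a grid \(G^*\). Then the maximum weight in \(G^*\) is \(N-2c\). Further, for every family \(\mc H^*\) there is a family \(\mc H\) with
\[
|\mc H|=|\mc H^*|+c\quad\text{and}\quad U_G(\mc H)=U_{G^*}(\mc H^*)+c.
\]
In particular, if \(i\) is attainable, then some family \(\mc H_i\) of \(i\) hyperplanes has \(U_G(\mc H_i)=[i,N-i]\).
\end{lemma}

\begin{proof}
It is enough to treat one move. Suppose it acts on the set of coordinates \(S\). In both cases, the new entry is \(m(S)-2c\).

We first give \(c\) hyperplanes in the coordinates \(S\) whose uncovered points have exactly the weights \([c,m(S)-c]\). For (P), take the line \(bX_1=aX_2\) in \([0,a]\times[0,b]\). It contains both extreme layers. Every other layer has at least two points, and the line contains at most one of them. For (V), take the hyperplanes \(X_u=X_v\), \(u<v\), in \([0,a]^r\). The sums of \(r\) distinct elements of \([0,a]\) are exactly the integers from \(\binom r2\) to \(ra-\binom r2\).

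Let \(\varphi\) be the surjective affine map that replaces the coordinates in \(S\) by \(\sum_{v\in S}x_v-c\) and keeps the others. It lowers weights by \(c\), and it maps the set of points of \(G\) missed by our \(c\) hyperplanes onto \(G^*\). So we may take \(\mc H\) to consist of these \(c\) hyperplanes and the hyperplanes \(\varphi^{-1}(H)\), \(H\in\mc H^*\). The last assertion is the case \(\mc H^*=\emptyset\).
\end{proof}

\begin{lemma}\label{lem:attain}
Every integer \(i\ge0\) with \(N-2i>\gamma\) is attainable.
\end{lemma}

\begin{proof}
Call a set of \(a+1\) entries equal to \(a\) an \textsf{\(a\)-block}. Applying (V) to it costs \(\binom{a+1}2\). Any smaller cost can be written as
\begin{equation}\label{eq:rem}
\binom r2+e,\qquad1\le r\le a,\quad0\le e<r.
\end{equation}
This cost can be attained from \(r\) entries equal to \(a\) and \(e\) further entries that are at least \(a\). Indeed, apply (V) to the first \(r\) entries, which gives a positive entry, and merge the other \(e\) into it one at a time by (P). The merged entry stays positive, because \(e\ge1\) forces \(a\ge2\).

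\medskip\noindent\emph{Case 1: \(k\le3\) and \(G\ne[0,2],\,[0,2]^2\).}
Let the list have \(p\) ones and \(q\) twos. We must attain every \(i\le q+\lfloor p/2\rfloor\). If \(p\ge1\), use the move \((1,2)\to1\) up to \(q\) times, and then \((1,1)\to0\) up to \(\lfloor p/2\rfloor\) times. If \(p=0\), then \(q\ge3\), and the move \((2,2)\to2\) attains every \(i\le q-1\). To attain \(q\), use it \(q-3\) times, and then apply (V) to \((2,2,2)\).

\medskip\noindent\emph{Case 2: any other grid \([0,a]^n\), where \(a=k-1\).}
Write \(i=q\binom{a+1}2+\binom r2+e\), with \(r,e\) as in~\eqref{eq:rem}. Then \(i\) is attainable if \(n\ge q(a+1)+r+e\). Otherwise, since \(a\ge2\),
\[
N-2i\le a(r+e-1)-r(r-1)-2e=(r-1)(a-r)+e(a-2)\le(r-1)(2a-2-r).
\]
The last two factors are integers with sum \(2a-3\). So \(N-2i\le(a-1)(a-2)=\gamma\), contrary to assumption.

\medskip\noindent\emph{Case 3: all remaining grids.}
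Choose a maximal collection of disjoint blocks, with values \(a_1\le\cdots\le a_q\). At most \(a\) entries equal to \(a\) are left over, for each \(a\le k-1\). So the leftover entries and the last block have sum at most
\[
\sum_{a<k}a^2+k(k-1)\le k^3/2<N-2i.
\]
It follows that \(q\ge2\) and \(i<\sum_{s<q}\binom{a_s+1}2\). Hence, for some \(j\in[0,q-2]\),
\[
i=\sum_{s\le j}\binom{a_s+1}2+i',\qquad0\le i'<\binom{a_{j+1}+1}2.
\]
Apply (V) to the first \(j\) blocks, and attain \(i'\) as in~\eqref{eq:rem} from the next two blocks.
\end{proof}

\subsection{The first main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let \(i\in I_E\) be attainable. Add to \(\mc H_i\) the layer hyperplanes for the weights in \(E\setminus T_{N,i}\). This gives a family \(\mc H_{E,i}\) with
\[
|\mc H_{E,i}|=f_E(i)\quad\text{and}\quad U_G(\mc H_{E,i})=[0,N]\setminus(E\cup T_{N,i})\ne\emptyset.
\]
It is a nontrivial cover of \(\ul E\). If \(T_{N,i}\subseteq E\), it is a proper cover of size \(|E|-i\).

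By Lemma~\ref{lem:attain}, every outer \(i\in I_E\) is attainable. Note also that \(i\) is outer as soon as \(T_{N,i}\) omits an outer weight \(j\), since then \(N-2i\ge|N-2j|\).

(a) If the Z*-closure is \([0,N]\), then so is the h*-closure. Otherwise, by Theorem~\ref{thm:poly}, the Z*-closure is \(E\cup T_{N,i}\) with \(i\in I_E\) and \(i\le f_E(i)\le d\). Either hypothesis makes \(i\) outer. So \(\mc H_{E,i}\) shows that \(\hscl_{G,d}(E)\subseteq E\cup T_{N,i}\).

(b), (c) Take \(i\) to be optimal in the corresponding part of Theorem~\ref{thm:poly}. By hypothesis we can take it outer, and \(\mc H_{E,i}\) then matches the polynomial lower bound.

(d) Again take an optimal \(i\), and put \(i'=\max\{0,i-\lfloor\gamma/2\rfloor-1\}\). Then \(i'\in I_E\), and either \(i'=0\) or \(N-2i'>\gamma\). So \(i'\) is attainable. Since \(T_{N,i'}\) is a subset of \(T_{N,i}\) with \(2(i-i')\) fewer elements, we have \(f_E(i')\le f_E(i)+(i-i')\). Thus \(\mc H_{E,i'}\) is the required cover.

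Finally, if \(\gamma=-1\), then every weight is outer, and the last assertion follows.
\end{proof}

\section{Hyperplane covers in fixed dimension}\label{sec:fixed}

\subsection{Families with few directions}

As noted in the introduction, the following criterion is known.

\begin{theorem}[cf.~\cite{WPC}]\label{thm:hall}
Let \(\ell_1,\ldots,\ell_K\) be nonzero complex linear forms, and let \(e_1,\ldots,e_K\ge1\) and \(m_1,\ldots,m_n\ge0\) be integers. Suppose that
\begin{equation}\label{eq:hall}
\sum_{u:\,\supp(\ell_u)\subseteq S}(e_u+1)\le m(S)\quad\text{for all }S\subseteq[n].
\end{equation}
Then \(F=\prod_u\ell_u^{e_u}\) contains a monomial \(\mb X^\alpha\) with \(\alpha_v\le m_v\) for all \(v\).
\end{theorem}

\begin{proof}
Merge proportional forms. If \(\ell_u\) is a multiple of \(X_v\), delete it and lower \(m_v\) by \(e_u\). Both operations preserve~\eqref{eq:hall}. If no form remains we are done, so assume \(n\ge2\).

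Put \(N=m([n])\) and \(a_u=e_u+1\). If \(\sum_ua_u<N\), add a new form \(\ell_0\) with full support, not proportional to the others, and choose \(a_0\ge1\) so that \(\sum_ua_u=N\). Let \(\mc A\) consist of the hyperplanes \(X_v=0\) and \(\ell_u=0\) in \(\mb P^{n-1}\), and let \(M,Y,D\) be as in Section~\ref{sec:prelims}. The rational function
\[
g=\mb X^{-m}\prod_u\ell_u^{a_u}
\]
is invertible on \(M\). Its order along \(D_W\) is
\[
w_W=\sum_{\ell_u|_W=0}a_u-\sum_{X_v|_W=0}m_v.
\]
By~\eqref{eq:hall}, we have \(w_W\le0\) whenever \(W\) is a coordinate subspace.

For an integer vector \(b=(b_W)\), consider the de Rham complex of analytic sheaves
\[
\mc K(b)=\Omega^\bullet_Y(\log D)\Big(-\sum_Wb_WD_W\Big).
\]
If \(b_W\ne0\), then raising \(b_W\) by one gives a quasi-isomorphic subcomplex. To see this, take local coordinates adapted to \(D\), with \(D_W=\{z=0\}\). On the quotient complex, the Lie derivative along \(z\partial_z\) is multiplication by \(b_W\), and it is null-homotopic by Cartan's formula. So the quotient is acyclic. Consequently, the image of the restriction map
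\[
\mb H^{n-1}(Y,\mc K(b))\longrightarrow H^{n-1}(M,\mb C)
\]
depends only on the set \(\{W:b_W>0\}\).

The form \(\omega=\bigwedge_{v<n}\dlog(X_v/X_n)\) has order \(\operatorname{codim}W-1-|\{v:X_v|_W=0\}|\) along \(D_W\). So its poles are simple, and they occur only when \(W\) is a coordinate subspace. Therefore \(\omega\) is a global section of \(\mc K(b)\), where \(b\) is the indicator vector of \(\{W:w_W>0\}\). It follows that the class of \(\omega\) comes from \(\mb H^{n-1}(Y,\mc K(w))\).

The terms of \(\mc K(w)\) are the sheaves \(g\cdot\Omega^r_Y(\log D)\), which have no higher cohomology by Theorem~\ref{thm:ESV}. So its hypercohomology is computed by global sections. Hence \(\omega\) is cohomologous on \(M\) to \(g\eta\), for some \(\eta\in H^0(Y,\Omega^{n-1}_Y(\log D))\).

Work in the chart \(X_n=1\). For small \(\rho>0\), the torus \(\Gamma=\{|X_v|=\rho^{n-v}\text{ for }v<n\}\) lies in \(M\), since one term of each \(\ell_u\) dominates on it. Thus \(\int_\Gamma g\eta=\int_\Gamma\omega\ne0\). By Theorem~\ref{thm:ESV}, \(\eta\) is a linear combination of forms
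\[
\frac{dX_1\wedge\cdots\wedge dX_{n-1}}{\lambda_1\cdots\lambda_{n-1}},
\]
where \(\lambda_1,\ldots,\lambda_{n-1}\) are distinct and are chosen among \(X_1,\ldots,X_{n-1}\) and the \(\ell_u\). By Cauchy's formula, for one such choice the homogeneous polynomial
\[
\frac{X_1\cdots X_{n-1}\prod_u\ell_u^{a_u}}{\lambda_1\cdots\lambda_{n-1}}
\]
of degree \(N\) contains the monomial \(\mb X^m\). This polynomial is a multiple of \(F\), so some monomial of \(F\) divides \(\mb X^m\).
\end{proof}

\begin{corollary}\label{cor:directions}
Let \(E\subseteq[0,N]\), and let \(\mc H\) be a family with \(K\) directions that covers \(\ul E\). If \(h(S)+K\le m(S)\) for every nonempty \(S\subsetneq[n]\), then \(|E|\le|\mc H|+K+1\).
\end{corollary}

\begin{proof}
Add the \(N+1-|E|\) layer hyperplanes for the weights outside \(E\). The product of all the equations vanishes on \(G\). Its top-degree part is \(\prod_u\ell_u^{e_u}\), where \(e_u\) counts the hyperplanes in the \(u\)-th direction. By Theorems~\ref{thm:CN} and~\ref{thm:hall}, condition~\eqref{eq:hall} fails for some \(S\). The added hyperplanes have full support, so the hypothesis forces \(S=[n]\). This gives \(|\mc H|+(N+1-|E|)+(K+1)\ge N+1\).
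\end{proof}

\subsection{The second main theorem}

Scale the normal vector of a hyperplane so that its largest entry in absolute value is \(\pm1\). The \textsf{height} of the hyperplane is the largest denominator of an entry, or \(\infty\) if some entry is irrational. We need two elementary facts, for an integer \(B\ge3\).
\begin{enumerate}
\item[(H1)] There are at most \((3B^2)^n\le B^{3n}\) directions of height at most \(B\). Each has a primitive integer normal vector with entries at most \(B^n\) in absolute value.
\item[(H2)] Consider an integer box with at most \(V\) points on each side. A hyperplane of height greater than \(B\) contains at most \(V^{n-2}(1+V/B)\) of its points.
\end{enumerate}
For (H2), choose coordinates \(u,v\) such that the \(u\)-th entry of the normal is \(\pm1\), and the \(v\)-th is irrational or has denominator greater than \(B\). Once the other coordinates are fixed, \(x_v\) determines \(x_u\), and two possible values of \(x_v\) differ by more than \(B\).

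The plan is to find a sublattice on which the hyperplanes of large height play no role, while those of small height appear in the expected proportions. Corollary~\ref{cor:directions} then loses very little.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Only the first inequality needs proof. Put \(t=|E|\), and let \(\mc H\) be a cover of \(\ul E\) with \(|\mc H|\le t\) that misses a point \(a\in G\). Put \(\eps=C/\log\log t\), where \(C\) is a sufficiently large constant depending on \(n\). We may assume that \(t\) is large in terms of \(n\) and \(C\). We will show that
\begin{equation}\label{eq:goal}
|E|-|\mc H|\le(7n+9)\eps t.
\end{equation}

\medskip\noindent\emph{Step 1: Fixing the overloaded coordinates.}
Let \(\delta=7\eps t\), and choose \(S_0\subseteq[n]\) to maximize \(h(S_0)+\delta|S_0|-m(S_0)\). (This is the deficiency argument familiar from Tarsi's lemma~\cite{AL}.) Comparison with the empty set gives \(m(S_0)\le h(S_0)+n\delta\). If \(S_0=[n]\), then \(|E|\le N\le|\mc H|+n\delta\), and we are done.

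Otherwise, restrict to the slice where \(x_v=a_v\) for all \(v\in S_0\). The \(h(S_0)\) hyperplanes supported in \(S_0\) miss this slice, and we discard them. The others restrict to hyperplanes. These still miss \(a\), and they cover at least \(|E|-m(S_0)\) layers of the slice. So \(|E|-|\mc H|\) drops by at most \(n\delta\).

We keep \(t,\eps,\delta\), and reuse the names \(G,n,N,E,\mc H,a\) for the restricted objects. By the maximality of \(S_0\), we now have
\begin{equation}\label{eq:slack}
h(S)+\delta\le m(S)\quad\text{for all nonempty }S\subseteq[n].
\end{equation}
We still have \(|E|,|\mc H|\le t\), and it suffices to prove \(|E|\le|\mc H|+9\eps t\). This is clear if \(n=1\), so let \(n\ge2\).

\medskip\noindent\emph{Step 2: Choosing a scale.}
Let \(B_0=\lceil\log t\rceil\) and \(B_{r+1}=B_r^{10n^2}\). There are \(\Omega_n(\log\log t)\) indices \(r\) with \(B_{r+1}\le t^{1/4}\). For at most \(n\) of them is there a side with \(tB_r<m_v\le tB_{r+1}\). So, by the pigeonhole principle, we can choose \(B=B_r\) and \(B'=B^{10n^2}\le t^{1/4}\) with the following two properties.
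\begin{itemize}
\item Every coordinate is \textsf{short} (\(m_v\le tB\)) or \textsf{long} (\(m_v>tB'\)).
\item At most \(\eps t\) members of \(\mc H\) have height greater than \(B\) and at most \(B'\).
\end{itemize}
Call the latter hyperplanes \textsf{medium}. Call the others \textsf{low} or \textsf{high}, according as their height is at most \(B\) or greater than \(B'\). Since \(B\ge\log t\), we have \(\eps B\to\infty\) as \(t\to\infty\).

\medskip\noindent\emph{Step 3: Removing the layers far from both ends.}
We will find an integer \(W<tB^4\) for which
\begin{equation}\label{eq:split}
|E|-|\mc H|\le|E_0|-|\mc L|+\eps t,
\end{equation}
where \(E_0=E\cap([0,W]\cup[N-W,N])\), and \(\mc L\) is the family of low hyperplanes that meet \(\ul{E_0}\). If all coordinates are short, then \(W=N\le ntB\) works.

So suppose the set \(\Lambda\) of long coordinates is nonempty. Put \(\Delta=2ntB^2\). Since \(N>tB'\), the \(B\) sets
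\[
[W+1,W+\Delta]\cup[N-W-\Delta,N-W-1],\qquad W=\Delta,2\Delta,\ldots,B\Delta,
\]
are disjoint. Choose \(W\) so that its set contains at most \(t/B\le\eps t\) elements of \(E\). Let
\[
E_1=\{j\in E:W+\Delta<j<N-W-\Delta\}.
\]
Then \(|E|\le|E_0|+|E_1|+\eps t\). So it is enough to find \(|E_1|\) members of \(\mc H\) outside \(\mc L\).

Let \(j\in E_1\). The short sides add up to at most \(ntB\), so
\[
n^2t\le j-\sum_{v\notin\Lambda}a_v\le m(\Lambda)-n^2t.
\]
Hence there is a point \(b\in G\) of weight \(j\) that agrees with \(a\) outside \(\Lambda\) and satisfies \(nt\le b_v\le m_v-nt\) for \(v\in\Lambda\). Fix \(v_0\in\Lambda\), and let \(\mathbf e_v\) denote the unit vectors. All the points
\[
b+\sum_{v\in\Lambda\setminus\{v_0\}}y_v(\mathbf e_v-\mathbf e_{v_0}),\qquad y_v\in[0,t],
\]
lie in \(G\) and have weight \(j\), so they are covered. A product of at most \(t\) nonzero affine functions of \(y\) cannot vanish at all of them. Therefore some \(H_j\in\mc H\) contains the whole affine subspace
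\[
\{x\in\mb R^n:\wgt(x)=j,\ x_v=a_v\text{ for all }v\notin\Lambda\}.
\]
The normal of \(H_j\) is then constant on \(\Lambda\), and this constant is nonzero because \(a\notin H_j\). So \(H_j\) has an equation
\[
\wgt(x)-j=\sum_{v\notin\Lambda}\theta_v(x_v-a_v).
\]
In particular, the hyperplanes \(H_j\), \(j\in E_1\), are distinct. If \(H_j\) is low, then \(|1-\theta_v|\le B\) for all \(v\notin\Lambda\). In that case \(|\wgt(x)-j|\le\Delta\) on \(H_j\cap G\), so \(H_j\) misses \(\ul{E_0}\). Thus no \(H_j\) lies in \(\mc L\), and~\eqref{eq:split} follows.

It remains to prove that \(|E_0|\le|\mc L|+8\eps t\). Note that \(\ul{E_0}\) lies in the union of two boxes, at opposite corners of \(G\), each having at most \(V=tB^4\) points on a side.

\medskip\noindent\emph{Step 4: Passing to a random sublattice.}
Put \(P=t/B^{8n}\). Choose a prime \(p\) with \(P\le p\le2P\) uniformly at random, and then choose \(z\in[0,p-1]^n\) uniformly. Let
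\[
G'=G\cap(z+p\mb Z^n)\qquad\text{and}\qquad\mu=\eps t/p\ge\eps B^{8n}/2.
\]
In particular, \(\mu\ge B^{3n}\ge2n+1\).

\emph{High hyperplanes.} By (H2), they contain in total at most \(4tV^{n-1}/B'\) points of \(\ul{E_0}\). Each point lies in \(G'\) with probability at most \(P^{-n}\). So the expected number of these points in \(G'\) is at most
\[
4B^{4(n-1)+8n^2-10n^2}\le4B^{-4}=o(1).
\]

\emph{Medium hyperplanes.} Write such a hyperplane as \(u\cdot x=c\), with \(u\) a primitive integer vector. It can meet \(G'\) only if \(c\) is an integer and \(c\equiv u\cdot z\pmod p\). Given \(p\), the residue of \(u\cdot z\) is uniform. So by Markov's inequality, with probability at least \(1/2\), at most \(2\mu\) medium hyperplanes meet \(G'\).

\emph{Low hyperplanes and layers.} Let \(A\) be a set of at most \(t\) integers inside an interval of at most \(P^2\) integers, and let \(r\) be a uniform residue modulo \(p\). There are \(\Omega(P/\log t)\) choices of \(p\), so Theorem~\ref{thm:sieve} with \(Q=2P\) gives
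\begin{equation}\label{eq:variance}
\mb E\bigg(A(p,r)-\frac{|A|}p\bigg)^2=O\bigg(\frac{t\log t}P\bigg)=O(B^{8n+1}).
\end{equation}
For each low direction, fix a primitive integer normal \(u\). Let \(A_u\) be the set of \(c\) such that the hyperplane \(u\cdot x=c\) belongs to \(\mc L\). By (H1), each of the sets \(A_u\) and \(E_0\) splits into two parts, each inside an interval of at most \(nB^nV\le P^2\) integers. Apply~\eqref{eq:variance} to these parts. By the Cauchy--Schwarz inequality, the total deviation
\begin{equation}\label{eq:dev}
\bigg|E_0(p,\wgt(z))-\frac{|E_0|}p\bigg|+\sum_u\bigg|A_u(p,u\cdot z)-\frac{|A_u|}p\bigg|
\end{equation}
has expectation \(O(B^{3n}\cdot B^{4n+1/2})=O(B^{8n-1})\). Since \(\eps B\to\infty\), it exceeds \(\mu\) with probability \(o(1)\).

We can therefore fix \(p\) and \(z\) such that no high hyperplane meets \(\ul{E_0}\cap G'\), at most \(2\mu\) medium hyperplanes meet \(G'\), and~\eqref{eq:dev} is at most \(\mu\).

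\medskip\noindent\emph{Step 5: Counting on the sublattice.}
The map \(x\mapsto(x-z)/p\) preserves supports and directions. It identifies \(G'\) with the uniform grid having sides
\[
m'_v=\lfloor(m_v-z_v)/p\rfloor\ge m_v/p-2,
\]
which are positive by~\eqref{eq:slack}. The layers of this grid correspond to the weights in \([0,N]\) congruent to \(\wgt(z)\) modulo \(p\), with at most \(n\) of these omitted at each end. So \(\ul{E_0}\cap G'\) is a weight-determined set \(\ul{E'}\) of \(G'\), and
\[
|E'|\ge|E_0|/p-\mu-2n.
\]

Let \(\mc H'\) be the set of distinct members of \(\mc H\) that meet \(\ul{E_0}\cap G'\), and define \(h'(S)\) and \(m'(S)\) accordingly. Then \(\mc H'\) covers \(\ul{E'}\), and each of its members is medium or belongs to \(\mc L\). By the choice of \(p\) and \(z\), it has \(K\le B^{3n}+2\mu\le3\mu\) directions, and
\[
|\mc H'|\le|\mc L|/p+3\mu,\qquad h'(S)\le h(S)/p+3\mu.
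\]
For nonempty \(S\), inequality~\eqref{eq:slack} and the identity \(\delta/p=7\mu\) give
\[
h'(S)+K\le\frac{m(S)-\delta}p+6\mu\le m'(S)+2n-\mu\le m'(S).
\]
So Corollary~\ref{cor:directions} applies, and
\[
\frac{|E_0|}p-\mu-2n\le|E'|\le|\mc H'|+K+1\le\frac{|\mc L|}p+6\mu+1.
\]
Hence \(|E_0|\le|\mc L|+8p\mu=|\mc L|+8\eps t\). Together with~\eqref{eq:split} and Step~1, this proves~\eqref{eq:goal}.
\end{proof}

\subsection{The planar case}

Here the folklore device of counting boundary points is enough.

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
The layer hyperplanes form a proper cover of size \(|E|\). If \(\{0,N\}\subseteq E\), then the line used in move (P) replaces two of them.

For the lower bound, let \(h\) lines cover \(\ul E\) but not all of \(G=[0,a]\times[0,b]\), where \(a,b\ge0\). We show by induction on \(a+b\) that either \(h\ge|E|\), or \(h\ge|E|-1\) and \(\{0,N\}\subseteq E\). If \(ab=0\), then each line covers at most one point of \(G\), so \(h\ge|E|\). Now let \(a,b\ge1\).

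Suppose one of the lines contains a side of the rectangle. By symmetry, we may assume it is \(X_1=0\). The other \(h-1\) lines cover the layers with weights \(E\setminus\{0\}\) in \([1,a]\times[0,b]\), but not all of this grid. If \(0\notin E\), induction gives \(h-1\ge|E|-1\). If \(0\in E\), it gives either \(h-1\ge|E|-1\), or \(h-1\ge|E|-2\) and \(N\in E\). In each case the claim follows.

Otherwise, every line contains at most two boundary points of the rectangle. Each layer other than the two extreme ones has two boundary points. So \(2h\ge2|E|-|E\cap\{0,N\}|\), which again gives the claim.
\end{proof}

\section{Another application: covering all layers but one}\label{sec:layer}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
By symmetry, assume \(j\le N/2\). For \(n\ge2\), Theorem~\ref{thm:poly} shows that both polynomial covering degrees of \([0,N]\setminus\{j\}\) equal \(N-j\). So we need a cover of this size. Put \(s=N-2j\) and \(m=k-1\). If \(s>\gamma\), then Theorem~\ref{thm:short} (c) applies. Taking \(n\ge3\), we may therefore assume that \(m\ge3\) and \(0\le s\le m^2\).

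Put \(g=m^3\) and \(a=gm\). We also use the free move that replaces two entries by their sum. Lemma~\ref{lem:contract} holds for it, with \(c=0\) and the same proof. Using it together with (P), we can turn \(r\) entries equal to \(m\) into the single entry \(rm-2e\), for any \(e\in[0,r-1]\). In particular, a group of \(g\) entries, or of \(g+2\) entries, can be turned into \(a\). Also, a group of \(g+s\) entries can be turned into \(a+s\), by taking \(e=s(m-1)/2\). This \(e\) is an integer, because \(s\equiv nm\pmod2\).

For large \(n\), we can write
\[
n-(a+1)g-s=2c+(m+1)q,\qquad0\le c\le m,\quad q\ge0.
\]
Indeed, this is clear if \(m+1\) is odd, and otherwise the left side is even. Split the coordinates into \(q\) blocks of size \(m+1\), \(c\) groups of size \(g+2\), \(a-c\) groups of size \(g\), and one group of size \(g+s\). Apply (V) to the blocks, and contract the groups as above. Apart from entries equal to zero, the resulting grid is \([0,a]^a\times[0,a+s]\). If \(i\) is the total cost, then \(N-2i=a(a+1)+s\), that is, \(j=i+\binom{a+1}2\).

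In the contracted grid, take the \(s\) hyperplanes \(X_{a+1}=a+1,\ldots,X_{a+1}=a+s\), and the \(\binom{a+1}2\) hyperplanes \(X_u=X_v\). The uncovered points are the permutations of \((0,1,\ldots,a)\), all of weight \(\binom{a+1}2\). So Lemma~\ref{lem:contract} gives a family \(\mc H\) with \(U_G(\mc H)=\{j\}\) and
\[
|\mc H|=i+\binom{a+1}2+s=N-j.\qedhere
\]
\end{proof}

\section{Further remarks and open problems}\label{sec:open}

We do not expect the error term in Theorem~\ref{thm:fixed} to be sharp. For \(n\le k\), move (V) covers \(2\binom n2\) layers of \([0,k-1]^n\) with \(\binom n2\) hyperplanes, and we know of no larger saving in dimension \(n\).

\begin{conjecture}
For every uniform grid \(G\subseteq\mb R^n\) and every \(E\subsetneq[0,N]\), we have \(\HC_G(E)\ge|E|-\binom n2\).
\end{conjecture}

The conjecture holds for \(n=2\) by Proposition~\ref{prop:plane}. It holds when \(N\le n(n-1)\) by Theorem~\ref{thm:poly}, since \(f_E(i)\ge|E|-N/2\).

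In the other regime, we do not know whether the central layers remain exceptional in Theorem~\ref{thm:short} when \(k\ge4\) is fixed and \(n\) is large. The following is a first case.

\begin{openproblem}
Let \(n\) be large and odd. Can all but the two middle layers of \([0,3]^n\) be covered by \((3n-1)/2\) hyperplanes that do not cover the whole grid? By Theorem~\ref{thm:layer}, one more hyperplane is enough.
\end{openproblem}

Finally, the covers in Section~\ref{sec:short} are in general not exact, and determining \(\EHC_G\) for fixed \(k\ge3\) and large \(n\) remains open.

\end{document}
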